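\documentclass[12pt,oneside]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newcommand{\mD}{\mathbb D}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\tX}{\tilde X}
\newcommand{\pinf}{\partial^\infty}
\newcommand{\La}{\Lambda}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\title{Rigidity of P-manifolds without the simplicity hypothesis.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lafont proved that simple, thick, negatively curved P-manifolds of dimension $\geq 6$ are topologically rigid. We remove the hypothesis of simplicity: the branching locus may itself branch, to any depth, provided no stratum has dimension $0$ or $4$ (in dimension three we need one further condition). If four-dimensional strata are present, rigidity holds after multiplying by a circle. As an application we obtain Mostow and quasi-isometric rigidity for thick hyperbolic P-manifolds with no strata of dimension $\leq 1$, answering a question of Lafont. We also extend the simple case to non-positive curvature, and show by example that the two extensions cannot be combined.
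\end{abstract}

\maketitle

\section{Introduction.}

By Mostow's theorem \cite{M}, a closed hyperbolic manifold of dimension $\geq 3$ is determined up to isometry by its fundamental group. By the work of Farrell and Jones \cite{FJ}, a closed non-positively curved manifold of dimension $\geq 5$ is determined up to homeomorphism. Lafont found versions of both results for the singular spaces that he called P-manifolds. For \emph{simple} thick P-manifolds, he proved Mostow and quasi-isometric rigidity in the hyperbolic case in dimension $\geq 3$ (\cite{L1}, \cite{L2}), and topological rigidity in the negatively curved case in dimension $2$ \cite{L3} and in dimension $\geq 6$ \cite{L5}. In \cite[Section 4]{L4} he asked whether Mostow rigidity survives when simplicity is dropped. As far as we know, no rigidity theorem has been available in that generality. We begin with the definitions, in a form suited to induction.

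\begin{Def}
A $0$-dimensional \emph{P-manifold} is a point. For $n\geq 1$, an $n$-dimensional P-manifold is a connected space $X$ of one of two kinds.
\begin{itemize}
\item $X$ is a closed orientable Riemannian $n$-manifold. It is then its own unique \emph{chamber}, and $X_{n-1}=\emptyset$.
\item $X$ is obtained from a finite disjoint union $X_{n-1}$ of $(n-1)$-dimensional P-manifolds by attaching finitely many \emph{chambers} $W_i$. These are compact, connected, orientable Riemannian $n$-manifolds with non-empty totally geodesic boundary. The attaching map $\rho:\coprod\partial W_i\to X_{n-1}$ is onto, and on each boundary component it is injective and locally distance preserving.
\end{itemize}
The \emph{strata} of $X$ are its chambers together with the strata of the components of $X_{n-1}$. Strata of dimension $0$ are called \emph{vertices}. We call $X$ negatively curved, non-positively curved, or hyperbolic if all its strata are.
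\end{Def}

\begin{Def}
A P-manifold $X$ is \emph{thick} if every point of $X_{n-1}$ has at least three pre-images under $\rho$, and the components of $X_{n-1}$ are thick. It is \emph{simple} if $X_{n-1}$ is a union of closed manifolds. It is \emph{paired} if each component of $\coprod\partial W_i$ has the same image as some other component.
\end{Def}

Thus thickness is required at every level, and closed manifolds count as thick. Simple thick P-manifolds are paired. Our main result is the following.

\begin{Thm}[Topological rigidity]\label{main}
Let $X,X'$ be thick, negatively curved P-manifolds without vertices. If either has dimension $3$, assume that it is paired. Let $\phi:\pi_1(X)\to\pi_1(X')$ be an isomorphism.
\begin{enumerate}
\item If $X$ has no $4$-dimensional stratum, then $\phi$ is induced by a homeomorphism $X\to X'$.
\item In all cases, $\phi\times \mathrm{id}$ is induced by a homeomorphism $X\times S^1\to X'\times S^1$.
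\end{enumerate}
\end{Thm}

The main theorem of \cite{L5} is the case of (1) in which the strata have dimensions $n$ and $n-1$ only, and $n\geq 6$. In that simple setting we can instead weaken the curvature hypothesis. By an \emph{$I$-bundle} we mean an interval bundle over a closed manifold.

\begin{Thm}[Non-positive curvature]\label{npc}
Let $X,X'$ be simple, thick, non-positively curved P-manifolds, none of whose chambers is an $I$-bundle. Then both conclusions of Theorem \ref{main} hold for every isomorphism $\phi:\pi_1(X)\to\pi_1(X')$. In particular $X$ is homeomorphic to $X'$ when $\dim X\neq 4,5$.
\end{Thm}

Section 4 contains examples showing that vertices must be excluded from Theorem \ref{main}, that $I$-bundles must be excluded from Theorem \ref{npc}, and that rigidity fails if one drops simplicity and strict negative curvature at the same time. We also obtain the following consequences.

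\begin{Cor}[Diagram rigidity]\label{diag}
Under the hypotheses of either theorem, there is a $\phi$-equivariant bijection between the lifted strata of $\tX$ and those of $\tX'$ which preserves dimension and inclusion. So $\phi$ matches the fundamental groups of the strata, compatibly with the incidence maps.
\end{Cor}

\begin{Cor}[Nielsen realization]\label{niel}
If $X$ is as in either theorem and has no $4$-dimensional stratum, then $Homeo(X)$ surjects onto $Out(\pi_1(X))$.
\end{Cor}

\begin{Cor}[Mostow and quasi-isometric rigidity]\label{mostow}
Let $X,X'$ be thick hyperbolic P-manifolds which are not closed manifolds and have no strata of dimension $\leq 1$. Then every quasi-isometry $\tX\to\tX'$ is at bounded distance from a unique isometry. Every isomorphism $\pi_1(X)\to\pi_1(X')$ is induced by an isometry.
\end{Cor}

Lafont showed in \cite[Section 4]{L1} that Mostow rigidity can fail when there are one-dimensional strata, so this is the natural answer to his question. Theorem \ref{main} and Corollary \ref{mostow} rest on a statement about the boundary at infinity. We write $\La_A$ for the limit set of a closed convex set $A$.

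\begin{Thm}[Recognition of strata]\label{bdry}
Let $X,X'$ be as in Theorem \ref{main}, of positive dimension, and let $h:\pinf\tX\to\pinf\tX'$ be any homeomorphism. Then there is a unique bijection $\sigma\mapsto\sigma'$ between the lifted strata of $\tX$ and of $\tX'$ with $h(\La_\sigma)=\La_{\sigma'}$. It preserves dimension, and $\tau\subset\sigma$ if and only if $\tau'\subset\sigma'$.
\end{Thm}

The plan of first recognizing the strata at infinity, and then applying manifold rigidity to each of them, is Lafont's. His recognition argument extends three chambers to three half-spaces with a common boundary, which produces a tripod times a disk at infinity. Without simplicity the boundaries of different chambers may overlap only in part, and such half-spaces need not exist. We use separation by spheres instead. A generic limit point of a chamber is cut off from any other point by an embedded $(n-2)$-sphere, whereas no such sphere separates two limit points of a codimension one stratum.

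Section 2 proves Theorem \ref{bdry}. Section 3 deduces Theorem \ref{main} and the corollaries. Section 4 contains the proof of Theorem \ref{npc} and the examples.

\begin{Rmk}
Two cases are left open.

(1) To remove the circle factor when there are $4$-dimensional strata, our proof would need the Borel conjecture for those strata, and nothing else. A recent preprint \cite{O} gives counterexamples to the Borel conjecture among closed topological $4$-manifolds with word-hyperbolic fundamental group. We do not know what happens for negatively curved Riemannian $4$-manifolds.

(2) We do not know whether pairing is needed in dimension $3$. No such hypothesis is made in dimension $\geq 4$, even when there are $3$-dimensional strata.
\end{Rmk}

\section{Recognizing the strata at infinity.}

All coefficients are $\mZ/2$, and $H^*$ denotes \v Cech cohomology. A closed subset $F$ of a space $B$ \emph{separates} $x$ from $y$ if some locally constant function on $B-F$ takes different values at $x$ and $y$. A \emph{null family} in a compact metric space is a countable family of pairwise disjoint, non-empty closed sets whose diameters tend to zero. Collapsing each member to a point gives a compact metrizable space. We use four facts.

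\vskip 5pt
\noindent{\bf (A)} (Alexander duality.) For non-empty proper closed sets $A\subset S^d$ there are isomorphisms $\tilde H^k(A)\cong\tilde H_{d-k-1}(S^d-A)$, natural for inclusions. In particular $\tilde H^k(A)=0$ for $k\geq d$, and $\tilde H^{d-1}(A)\neq 0$ if $A$ separates two points.

\vskip 5pt
\noindent{\bf (B)} Call a subset of $S^d$ a \emph{flat cell} if some chart around it carries it to a closed round ball in a linear subspace of $\mR^d$. The quotient of $S^d$ by a null family of flat cells is homeomorphic to $S^d$. This is a case of the shrinking theorem for null starlike-equivalent decompositions, which holds in all dimensions (\cite[Section 8]{D}, \cite[Theorem 3.3]{MOR}).

\vskip 5pt
\noindent{\bf (C)} If $\hat A$ is the quotient of a compact metric space $A$ by a null family $\{A_r\}$, there is an exact sequence
$$H^k(A)\to\bigoplus_r\tilde H^k(A_r)\to H^{k+1}(\hat A)\to H^{k+1}(A).$$
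For a finite family this is a Mayer--Vietoris sequence. In general, let $A^{(N)}$ be obtained by collapsing only the $A_r$ with $r>N$. Apply the finite case to $A^{(N)}\to\hat A$ and pass to the direct limit, using $A=\varprojlim A^{(N)}$ and the continuity of \v Cech cohomology.

\vskip 5pt
\noindent{\bf (D)} Suppose $F$ separates $x$ from $y$, and $p$ collapses a null family of connected sets, none containing $x$ or $y$. Then $p(F)$ separates $p(x)$ from $p(y)$. Indeed, the locally constant function is constant on each fiber that misses $F$, so it descends.

\subsection{The universal cover.}

Let $X$ be a non-positively curved P-manifold of dimension $n\geq 2$. By the gluing theorems of \cite[Chapter II.11]{BH}, $\tX$ is CAT(0). In the negatively curved case it is CAT($-1$) after rescaling. The strata and chambers of $\tX$ are the lifts of those of $X$. A \emph{wall} is a boundary component of a chamber of $\tX$. A \emph{branching component} is a component $Y$ of the pre-image of $X_{n-1}$; it is the universal cover of an $(n-1)$-dimensional P-manifold. All these sets are closed and convex. Joining each chamber to the branching components that contain its walls gives the Bass--Serre tree. Since $\rho$ embeds each boundary component, $X$ is paired exactly when every wall belongs to at least two chambers.

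\begin{Lem}\label{walls}
Let $Y$ be a branching component.
\begin{enumerate}
\item Every wall $Z\subset Y$ is a union of chambers of $Y$.
\item If $C\subset Z$ is such a chamber, its walls $E_j$ are complete totally geodesic hypersurfaces of $Z$, and $Z-\mathrm{int}\,C$ is a disjoint union of closed half-spaces, one bounded by each $E_j$.
\item The P-manifold covered by $Y$ is paired.
\end{enumerate}
\end{Lem}

\begin{proof}
The wall $Z$ is an $(n-1)$-manifold, closed in $Y$. By invariance of domain, it contains the interior of each chamber of $Y$ whose interior it meets. The complement of these interiors has dimension at most $n-2$, so it is nowhere dense in $Z$. This gives (1).

Each $E_j$ is a convex, geodesically complete hypersurface in the Hadamard manifold $Z$, and the convex set $C$ lies on one side of it. A geodesic from an interior point of $C$ to a point of $Z-C$ crosses some $E_j$. This gives (2).

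For (3), let $E$ be a wall of a chamber $C$ of $Y$. As $\rho$ is onto, $C$ lies in some wall $Z$. A point $e\in E$ is a limit of points of $Z-C$, so it lies on a wall $E^*$ of another chamber $C^*\subset Z$. The interiors of $C$ and $C^*$ are disjoint, so $E$ and $E^*$ are tangent at $e$. Hence $E=E^*$.
\end{proof}

By induction, the boundary of a stratum is the union of the strata properly contained in it. Also, two chambers that meet contain a common stratum.

For the rest of this section $X$ is as in Theorem \ref{main}. By Lemma \ref{walls}(3), so is every component of $X_{n-1}$. Put $m=n-1$ and $\La=\pinf\tX$.

Let $W$ be a chamber with walls $Z_i$. Let $A_i$ be the component of $\tX-\mathrm{int}\,W$ containing $Z_i$; it is closed and convex. We call the sets $K_i=\La_{A_i}$ the \emph{holes} of $W$. Following rays that start in $W$, we see that
$$\La=\La_W\cup\bigcup_iK_i,\qquad \La_W\cap K_i=\La_{Z_i}\cong S^{m-1}.$$
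The $A_i$ are a positive distance apart, while asymptotic rays in a CAT($-1$) space come arbitrarily close. So the holes are pairwise disjoint. A ball meets only finitely many $A_i$, and a geodesic joining two points of $K_i$ lies in $A_i$. So the holes form a null family. It follows that $K_i-\La_{Z_i}$ is open and closed in $\La-\La_{Z_i}$.

By doubling the chamber, Lafont showed that $\La_W$ has the following form \cite[Section 2, Claims 1--4]{L5}. It is the complement in $S^m$ of open balls $U_i$ with $\partial U_i=\La_{Z_i}$. The closures $\bar U_i$ form a null family with dense union (if there are any walls), and each is carried to a hemisphere by a homeomorphism of $S^m$. This part of his argument holds in every dimension. By (B), collapsing the holes gives a map
$$q_W:\La\longrightarrow \La/\{K_i\}=\La_W/\{\La_{Z_i}\}=S^m/\{\bar U_i\}\cong S^m.$$
Let $\La_W^\circ=\La-\bigcup K_i$ be the set of \emph{generic} points of $W$. Each $\La_{Z_i}$ is nowhere dense in $\La_W$, since the other spheres $\La_{Z_j}$ accumulate at all its points. By Baire's theorem $\La_W^\circ$ is dense in $\La_W$. It is homeomorphic to the complement of a countable set in $S^m$, so it is connected when $m\geq 2$.

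\begin{Lem}\label{sep}
Let $W$ be a chamber of $\tX$.
\begin{enumerate}
\item Two points of $\La$ with distinct images under $q_W$ are separated by an embedded $(m-1)$-sphere.
\item No embedded sphere of dimension $d\leq m-2$ separates two points of $\La_W$ in $\La$.
\item A continuous map from $\La$ to a sphere which is constant on the limit set of each chamber is constant.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), choose a round sphere in $S^m$ that separates the two images and avoids the countably many images of holes. The map $q_W$ is injective on its pre-image.

For (2), suppose $F\cong S^d$ separates two points of $\La_W$. By density we may take them generic. Put $A=F\cap\La_W$. By (D), $q_W(A)$ separates two points of $S^m$, so $H^{m-1}(q_W(A))\neq 0$. In particular $q_W(A)$ is not a point, so each $A\cap\La_{Z_i}$ is a proper subset of $F$. By (A), the groups $\tilde H^{m-2}(A\cap\La_{Z_i})$ and $H^{m-1}(A)$ vanish. This contradicts (C).

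For (3), any two chambers are joined by a chain in which consecutive chambers share a stratum. There are no vertices, so that stratum has non-empty limit set. Hence the map is constant on the union of the limit sets of the chambers. This union is invariant under $\pi_1(X)$, and so is dense.
\end{proof}

\subsection{Spheres do not cross the branching locus.}

The next proposition is the topological core of the argument. Its Claim 1 adapts the classical fact that an irreducible separator of a sphere is a Cantor manifold (see \cite{HW}).

\begin{Prop}\label{book}
Let $m\geq 3$. Let $Q=D_1\cup D_2\cup D_3$ be a compact metric space, where the $D_k$ are closed and, for $k\neq l$,
$$D_k\cap D_l=D_0\cong S^{m-1},\qquad D_k\cup D_l\cong S^m.$$
Let $A\subset S^{m-1}$ be closed, and let $p:A\to Q$ be a continuous map whose fibers with more than one point form a null family. Then $p(A)$ does not separate two points of $D_0$ in $Q$.
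\end{Prop}

\begin{proof}
Suppose that $p(A)$ separates $x,y\in D_0$. The space $Q$ is locally path connected, so a closed set missing $x$ and $y$ separates them exactly when it meets every path between them. By compactness and Zorn's lemma, there is a minimal closed set $L\subset p(A)$ separating $x$ from $y$.

\vskip 5pt
\noindent{\bf Claim 1:} If $N\subset L$ is closed and countable, then $L-N$ is non-empty and connected.
\vskip 5pt

Since $m\geq 3$, duality shows that $D_0-N$ is connected, and that each $(D_k\cup D_l)-N$ is connected with $H^1=0$. Then $D_1-N$ is connected too: an open and closed subset of it missing $D_0$ would be open and closed in $(D_1\cup D_2)-N$. Now cover $\Omega=Q-N$ by the closed sets $(D_1\cup D_2)-N$ and $(D_1\cup D_3)-N$. By Mayer--Vietoris, $\Omega$ is connected and $H^1(\Omega)=0$. In particular $L\neq N$.

Suppose $L-N$ is the disjoint union of non-empty relatively closed sets $L_1,L_2$. The open sets $\Omega-L_1$ and $\Omega-L_2$ cover $\Omega$. As $H^1(\Omega)=0$, every locally constant $\mZ/2$-valued function on their intersection $Q-L$ is a sum of locally constant functions on the two sets. So one of the closed sets $L_1\cup N$, $L_2\cup N$ separates $x$ from $y$. This contradicts minimality and proves Claim 1.

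\vskip 5pt
Let $R\subset L$ be the countable set of points with more than one pre-image. By Claim 1, $L$ is a continuum with more than one point, so $L-R$ is dense in $L$. Put $G=p^{-1}(L-R)$ and let $\bar G$ be its closure. Then $p(\bar G)=L$. For $r\in R$ put $A_r=\bar G\cap p^{-1}(r)$.

\vskip 5pt
\noindent{\bf Claim 2:} For each $r\in R$, the set $G$ lies in a single component $V_r$ of $S^{m-1}-A_r$.
\vskip 5pt

Otherwise $\bar G=B_1\cup B_2$, where the $B_i$ are closed, both meet $G$, and $B_1\cap B_2=A_r$. The set $N=p(B_1)\cap p(B_2)$ is closed and contained in $R$. The sets $p(B_i)-N$ are non-empty, and they disconnect $L-N$. This contradicts Claim 1.

\vskip 5pt
\noindent{\bf Claim 3:} If $L'$ is a proper closed subset of $L$, then $H^{m-1}(L')=0$.
\vskip 5pt

Choose $z_0\in G$ with $p(z_0)\notin L'$, and put $A'=\bar G\cap p^{-1}(L')$. Then $L'$ is the quotient of $A'$ by the null family $\{A_r: r\in R\cap L'\}$. Since $z_0\notin A'$, we have $H^{m-1}(A')=0$. By (C) and (A), it suffices to show that
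$$\tilde H_0(S^{m-1}-A')\longrightarrow\bigoplus_{r\in R\cap L'}\tilde H_0(S^{m-1}-A_r)$$
is onto.

The $r$-th summand is generated by the classes $[z]-[z_0]$, where $z$ lies in a component $O\neq V_r$ of $S^{m-1}-A_r$. The open set $O$ misses $G$, so it misses $\bar G$. Thus $z\notin A'$, and $[z]-[z_0]$ defines a class on the left.

Let $s\neq r$. The connected set $\bar O$ lies in $O\cup A_r$, so it misses $A_s$. It meets $A_r\subset\bar G$. Therefore the component of $S^{m-1}-A_s$ containing $\bar O$ meets $G$, and must be $V_s$. Since $z_0\in V_s$, the class $[z]-[z_0]$ vanishes in the $s$-th summand. This proves surjectivity, and Claim 3.

\vskip 5pt
For each $k\neq l$, the set $L\cap(D_k\cup D_l)$ separates $x$ from $y$ in an $m$-sphere, so it has non-zero $H^{m-1}$. By Claim 3, $L\subset D_k\cup D_l$ for all three pairs. Hence $L\subset D_0-\{x\}$, and so $H^{m-1}(L)=0$ by (A). This is a contradiction.
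\end{proof}

\begin{Prop}\label{key}
Let $C$ be an $(n-1)$-dimensional stratum of $\tX$. No embedded $(m-1)$-sphere in $\La$ separates two points of $\La_C$.
\end{Prop}

\begin{proof}
Suppose $F\cong S^{m-1}$ separates $x,y\in\La_C$. Let $Y$ be the branching component containing $C$. Either $X$ is paired or $m\geq 3$, because a $2$-dimensional P-manifold without vertices is simple.

\vskip 5pt
\noindent{\bf Case 1:} $X$ is paired.
\vskip 5pt

Start with two chambers that have a common wall. Along each of their other walls attach one further chamber having that same wall, and continue indefinitely. Call the resulting convex set $P$ a \emph{hyperplane}. It is an $n$-manifold in which geodesics extend uniquely, so $\La_P\cong S^m$. If $C\subset P$, then $F\cap\La_P$ separates this sphere. By (A) it cannot be a proper subset of $F$, so $F\subset\La_P$.

Build $P$ from chambers $W_1,W_2$ with a common wall $Z\supset C$. For $k=1,2$ we can also build a hyperplane $P_k$ from two chambers, different from $W_k$, with a common wall containing $C$. Indeed, by thickness, either $Z$ is a wall of a third chamber, or $C$ lies in another wall, which then belongs to two new chambers. The hyperplane $P_k$ misses the component of $\tX-Y$ containing $\mathrm{int}\,W_k$. Hence $P\cap P_1\cap P_2\subset Z$. Taking rays from a point of $C$, we get $F\subset\La_Z-\{x\}$. But $S^{m-1}$ does not embed as a proper subset of itself.

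\vskip 5pt
\noindent{\bf Case 2:} $m\geq 3$.
\vskip 5pt

We may assume that $x$ and $y$ are generic points of the chamber $C$ of $Y$. Choose three chambers $W_1,W_2,W_3$ with walls $Z_k\supset C$, and put $B=\bigcup_k\La_{W_k}$. Let $E_j$ be the walls of $C$, if any. By Lemma \ref{walls}(2), the sphere $\La_{Z_k}$ is the union of $\La_C$ and of closed balls $\Delta_{kj}$ with boundary $\La_{E_j}$. Each $\Delta_{kj}$ is a hemisphere when viewed from a point of $E_j$, and it lies in the $j$-th hole of $C$ in $\La_Y$. Consider the following connected subsets of $B$:
\begin{itemize}
\item the limit sets of the walls of $W_k$ other than $Z_k$, for $k=1,2,3$;
\item the sets $\Delta_{1j}\cup\Delta_{2j}\cup\Delta_{3j}$.
\end{itemize}
For $l\neq k$, the set $\La_{W_l}$ lies in the hole of $W_k$ behind $Z_k$. Together with the properties of holes in $\La$ and in $\La_Y$, this shows that the sets just listed form a null family. Let $p:B\to Q$ collapse them. Put $D_k=p(\La_{W_k})$ and $D_0=p(\La_C)$. Then $D_k\cap D_l=D_0$, and $D_0$ is the quotient of $\La_{Z_k}$ by the $\Delta_{kj}$. By (B), $D_0\cong S^{m-1}$.

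We check that $D_k\cup D_l\cong S^m$. Fill in all the balls $U_i$ of $\La_{W_k}$ except the one bounded by $\La_{Z_k}$. This gives a closed $m$-ball $\mD_k$ with boundary $\La_{Z_k}$. Extend the identity of $\La_C$ to a homeomorphism $\La_{Z_k}\to\La_{Z_l}$, by coning in each $\Delta_{kj}$. The extension is continuous because the families are null. Gluing $\mD_k$ to $\mD_l$ by this homeomorphism gives an $m$-sphere. The map $p$ extends to a continuous map from this sphere onto $D_k\cup D_l$, constant on each filled ball. Its non-trivial fibers are the closed filled balls and the $\Delta_{kj}$. These form a null family of flat cells. (For $\Delta_{kj}$, suspend a homeomorphism of $\La_{Z_k}$ that takes it to a hemisphere.) So (B) applies.

By (D), $p(F\cap B)$ separates $p(x)$ from $p(y)$ in $Q$. This contradicts Proposition \ref{book}, applied to $A=F\cap B$.
\end{proof}

\subsection{Proof of Theorem \ref{bdry}.}

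Use $h$ to identify the two boundaries with a single space $\La$. We induct on $n=\dim X$. The boundary has two points exactly when the dimension is $1$, in which case both spaces are circles. So assume that $n$ and $n'=\dim X'$ are at least $2$.

\vskip 5pt
\noindent{\bf Claim 1:} $n=n'$.
\vskip 5pt

Suppose $n<n'$, and let $W$ be a chamber of $\tX$. By Lemma \ref{sep}(1) for $X$ and Lemma \ref{sep}(2) for $X'$, the map $q_W$ is constant on the limit set of each chamber of $\tX'$. By Lemma \ref{sep}(3) it is constant, which is absurd.

\vskip 5pt
\noindent{\bf Claim 2:} If $W$ is a chamber of $\tX$ and $Y'$ a branching component of $\tX'$, then $\La_{Y'}$ lies in a single hole of $W$.
\vskip 5pt

By Lemma \ref{sep}(1) and Proposition \ref{key}, $q_W$ is constant on the limit set of each chamber of $Y'$. It is therefore constant on $\La_{Y'}$, by Lemma \ref{sep}(3) applied to $Y'$. (If $Y'$ is a line, it is its only chamber.) Since $\La_{Y'}$ has more than one point, the fiber containing it is a hole.

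\vskip 5pt
The same holds with $X$ and $X'$ exchanged. In particular, if one is a closed manifold then so is the other, and we are done. Assume that neither is.

\vskip 5pt
\noindent{\bf Claim 3:} There is a bijection $W\mapsto W'$ of chambers with $\La_W=\La_{W'}$.
\vskip 5pt

Join two points of $\La_W^\circ$ by a geodesic $\gamma$ in $\tX'$. By Claim 2, $\gamma$ lies in no branching component, so it meets the interior of some chamber $W'$. Let $K'$ be the hole of $W'$ behind a wall $Z'$. By Claim 2, $\La_{Z'}$ lies in a hole $K$ of $W$.

The set $\La_W^\circ$ lies in a connected subset of $\La-K$. If $n\geq 3$ it is itself connected. If $n=2$, take a hyperplane $P\supset W$; then $\La_P-K$ is a circle minus a closed arc. Since $K'-\La_{Z'}$ is open and closed in $\La-\La_{Z'}$, the set $\La_W^\circ$ is either contained in $K'$ or disjoint from it. In the first case $\gamma$ would miss the interior of $W'$, by convexity. So $\La_W^\circ$ misses every hole of $W'$, that is, $\La_W^\circ\subset\La_{W'}^\circ$.

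By symmetry $\La_{W'}^\circ\subset\La_{W_1}^\circ$ for some chamber $W_1$ of $\tX$. The limit set of any chamber other than $W$ lies in a hole of $W$, so $W_1=W$. Taking closures proves the claim.

\vskip 5pt
\noindent{\bf Claim 4:} There is a bijection $Y\mapsto Y'$ of branching components with $\La_Y=\La_{Y'}$.
\vskip 5pt

Given $Y'$, choose a chamber $W'$ with a wall $Z'\subset Y'$. By Claims 2 and 3, $\La_{Z'}$ lies in $\La_W$ and in a hole of $W$. Hence $\La_{Z'}\subset\La_Z$ for a wall $Z$ of $W$. Let $Y$ be the branching component containing $Z$. Then $\La_{Y'}$ meets $\La_Y$.

For each chamber $V$ adjacent to $Y$, let $K_V$ be the hole of $V$ containing $\La_Y$. By Claim 2, $\La_{Y'}\subset K_V$. A ray that starts in $Y$ and leaves it enters the interior of some such $V$, and then its endpoint is not in $K_V$. Thus $\bigcap_VK_V=\La_Y$, and $\La_{Y'}\subset\La_Y$. By symmetry, $\La_Y$ lies in the limit set of a branching component of $\tX'$. Distinct branching components have disjoint limit sets, since these lie in different holes of a chamber between them. So $\La_Y=\La_{Y'}$.

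\vskip 5pt
Applying the inductive hypothesis to each pair $Y,Y'$ gives the bijection on the remaining strata. Finally, $\tau\subset\sigma$ if and only if $\La_\tau\subset\La_\sigma$. Indeed, $\tau$ contains a geodesic line through its interior: if $\tau$ has walls, join limit points of two different walls. If $\La_\tau\subset\La_\sigma$, this line lies in $\sigma$. Then $\sigma$ meets the interior of $\tau$, and so contains $\tau$. This proves both uniqueness and the statement on inclusions. \qed

\section{Topological rigidity and applications.}

We use the following known cases of the Borel conjecture.

\begin{Thm}\label{borel}
Let $M,M'$ be compact, orientable, non-positively curved $k$-manifolds with totally geodesic (possibly empty) boundary, where $k\neq 4$. A homotopy equivalence $M\to M'$ that restricts to a homeomorphism $\partial M\to\partial M'$ is homotopic, relative to the boundary, to a homeomorphism.
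\end{Thm}

For $k\leq 2$ this is classical. For $k=3$ it is Waldhausen's theorem \cite[Theorem 6.1]{Wa} when the boundary is non-empty, and a consequence of geometrization otherwise \cite[Theorem 0.7]{KL}. For $k\geq 5$, the group $\pi_1(M)$ is a torsion-free CAT(0) group. By Bartels and L\"uck \cite{BL}, its Whitehead group vanishes and its $L$-theory assembly map is bijective. The surgery exact sequence relative to the boundary then gives the statement.

\begin{Prop}\label{glue}
Let $X,X'$ be non-positively curved P-manifolds and $\phi:\pi_1(X)\to\pi_1(X')$ an isomorphism. Suppose $\sigma\mapsto\sigma'$ is a $\phi$-equivariant bijection between the strata of $\tX$ and $\tX'$ which preserves dimension, and preserves inclusion in both directions. Then both conclusions of Theorem \ref{main} hold.
\end{Prop}

\begin{proof}
Let $\tX_k$ be the union of the strata of dimension $\leq k$. Starting from the empty set, we construct equivariant homeomorphisms $f_k:\tX_k\to\tX'_k$ with $f_k(\sigma)=\sigma'$.

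Suppose $f_{k-1}$ is given and $k\neq 4$. Choose one $k$-dimensional stratum $\sigma$ in each orbit, and let $\Gamma_\sigma$ be its stabilizer. Then $\phi(\Gamma_\sigma)$ is the stabilizer of $\sigma'$. The boundary of a stratum is the union of the smaller strata in it, so $f_{k-1}$ maps $\partial\sigma$ homeomorphically onto $\partial\sigma'$. Since $\sigma'$ is contractible, this map extends to a $\Gamma_\sigma$-equivariant map $\sigma\to\sigma'$. The induced map of compact quotients is a homotopy equivalence, and a homeomorphism on the boundary. Apply Theorem \ref{borel} and lift the homotopy. We obtain an equivariant homeomorphism $\sigma\to\sigma'$ extending $f_{k-1}|_{\partial\sigma}$. Its translates, together with $f_{k-1}$, define $f_k$. If there are no $4$-dimensional strata, this proves (1).

For (2), construct $f_3$ as above and start from $f_3\times\mathrm{id}$ on $\tX_3\times\mR$. Continue the induction over the sets $\sigma\times\mR$ with $\dim\sigma\geq 4$, using the group $\pi_1(X)\times\mZ$. The quotient manifolds now have dimension at least $5$, so Theorem \ref{borel} applies at every step.
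\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the dimensions are positive. The isomorphism $\phi$ induces a $\phi$-equivariant homeomorphism $\pinf\tX\to\pinf\tX'$. The bijection of Theorem \ref{bdry} is equivariant, by its uniqueness. Now apply Proposition \ref{glue}.
\end{proof}

This argument also proves Corollary \ref{diag} in the setting of Theorem \ref{main}. In the setting of Theorem \ref{npc}, the required bijection is constructed in Section 4. Corollary \ref{niel} is conclusion (1) with $X'=X$.

\begin{proof}[Proof of Corollary \ref{mostow}]
Both spaces have dimension at least $3$, and they are simple if the dimension is $3$. So Theorem \ref{bdry} applies to the boundary map $h$ of a quasi-isometry $f:\tX\to\tX'$.

Every point of a chamber is uniformly close to a geodesic joining two of its limit points. Hence $f(W)$ is at finite Hausdorff distance from $W'$, and $f$ induces a quasi-isometry $W\to W'$. By Frigerio \cite{Fr} (see also \cite{BKM}), a quasi-isometry between universal covers of compact hyperbolic manifolds of dimension $\geq 3$ with non-empty totally geodesic boundary is at bounded distance from an isometry. So there is an isometry $\iota_W:W\to W'$ with boundary values $h$.

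Let $\tau\subset W$ be a stratum. It is the closed convex hull of $\La_\tau$, so $\iota_W(\tau)=\tau'$. As $\dim\tau\geq 2$, the set $\La_\tau$ has at least three points. An isometry of $\tau$ fixing $\La_\tau$ pointwise therefore fixes every geodesic line in $\tau$ pointwise, and is the identity. So $\iota_W|_\tau$ depends only on $h$. The maps $\iota_W$ thus agree on overlaps and define a length preserving map $\iota:\tX\to\tX'$. The same construction for $h^{-1}$ gives its inverse, so $\iota$ is an isometry.

The boundary map of $\iota$ agrees with $h$ on a dense set, and hence everywhere. It follows that $\iota$ is at bounded distance from $f$. The argument above shows that $\iota$ is determined by $h$. In particular $\iota$ is equivariant when $h$ is, which gives the last assertion.
\end{proof}

\section{Non-positive curvature and examples.}

In non-positive curvature an isomorphism need not induce a map of boundaries, so we work with top-dimensional cycles instead. The use of their supports to control quasi-isometries is well established (see \cite{KlL}, \cite{BKS}), as is the strategy of recovering chambers from walls (see \cite{FLS}).

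\subsection{Proof of Theorem \ref{npc}.}

Let $X$ be as in the theorem. Its branching components are its walls, and each belongs to at least three chambers. Hyperplanes are defined as in the proof of Proposition \ref{key}.

\begin{Lem}\label{strip}
If $X$ is not a closed manifold, every chamber of $\tX$ has at least two walls. If $P$ is a wall or a hyperplane, then any wall contained in a bounded neighborhood of $P$ is contained in $P$.
\end{Lem}

\begin{proof}
Let $Z$ be a wall of a chamber $W$. A geodesic leaving $Z$ orthogonally either meets another wall or goes arbitrarily far from $Z$ within $W$. Every point of $W$ is uniformly close to $\partial W$, so in both cases there is a second wall.

Suppose $Z\not\subset P$. The path in the Bass--Serre tree from $Z$ to $P$ begins by crossing a chamber $W$ to another wall $Z_1$, and $d(\cdot,P)\geq d(\cdot,Z_1)$ on $Z$. If the convex function $d(\cdot,Z_1)$ is bounded on $Z$, it is a constant $r>0$. By the sandwich lemma \cite[II.2.12]{BH}, $Z$ and its projection to $Z_1$ then span an isometric copy of $Z\times[0,r]$. This is an $n$-manifold, closed in $W$, with boundary in $\partial W$. So it is all of $W$, and the compact chamber covered by $W$ is an $I$-bundle. This was excluded.
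\end{proof}

Lift a homotopy equivalence inducing $\phi$, and a homotopy inverse, to maps $f:\tX\to\tX'$ and $g:\tX'\to\tX$. They are quasi-isometries and proper homotopy inverses, and $gf$, $fg$ are at bounded distance from the identity. So they induce inverse isomorphisms on locally finite homology with $\mZ/2$ coefficients.

An element $c\in H_n^{lf}(\tX)$ is a set of chambers containing an even number at each wall. Write $|c|$ for their union. Every non-zero cycle contains a hyperplane, and a hyperplane contains no smaller non-zero cycle. In particular $n$ is the top degree in which $H_*^{lf}(\tX)$ is non-zero, so $\dim X=\dim X'$. Also $H_n^{lf}(\tX)\cong\mZ/2$ exactly when $X$ is a closed manifold. In that case Proposition \ref{glue} applies at once, so assume that neither space is a closed manifold.

The class $f_*c$ is carried by the closed set $f(|c|)$. Since it is top-dimensional, $|f_*c|\subset f(|c|)$. The same holds for $g$. It follows that $|f_*c|$ and $f(|c|)$ are at finite Hausdorff distance.

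\vskip 5pt
\noindent{\bf Claim 1:} $f_*$ is a bijection on hyperplanes.
\vskip 5pt

Let $P$ be a hyperplane, and choose a hyperplane $P'\subset f_*P$. The non-zero cycle $g_*P'$ lies in a bounded neighborhood of $P$. A chamber outside $P$ has at most one wall in $P$, so by Lemma \ref{strip} it does not lie in such a neighborhood. Hence $g_*P'=P$, and $f_*P=P'$. The same argument applies to $g$.

\vskip 5pt
\noindent{\bf Claim 2:} For each wall $Z$ there is a unique wall $Z'$ at finite Hausdorff distance from $f(Z)$.
\vskip 5pt

Extend three chambers at $Z$ to half-spaces $H_1,H_2,H_3$ bounded by $Z$. The hyperplanes $P_{kl}=H_k+H_l$ sum to zero, and so do their images $P'_{kl}$. Every chamber of $\tX'$ thus lies in none or in two of the $P'_{kl}$. So $P'_{kl}=H'_k+H'_l$ for disjoint sets of chambers $H'_1,H'_2,H'_3$, which all have the same boundary mod $2$.

This boundary is not zero. Otherwise, by minimality of hyperplanes, one of any two $H'_k$ would be empty, and some $P'_{kl}$ would vanish. So there is a wall $Z'$ at which each $H'_k$ has an odd number of chambers, and hence exactly one. These three chambers lead into three different components of $\tX'-Z'$, and $P'_{kl}-Z'$ lies in the corresponding two. A point $x$ lies in at most one of these components, so
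$$d(x,Z')\leq\max_{k,l}d(x,P'_{kl}).$$
Therefore $f(Z)$ lies in a bounded neighborhood of $Z'$. In the same way, $g(Z')$ lies in a bounded neighborhood of some wall. By Lemma \ref{strip} that wall is $Z$. The same lemma gives uniqueness, proving Claim 2.

\vskip 5pt
Thus $Z\mapsto Z'$ is an equivariant bijection of walls. By Lemma \ref{strip}, $Z\subset P$ if and only if $Z'\subset f_*P$. Define the \emph{span} of two distinct walls to be the set of walls that lie in every hyperplane containing both. Our bijection preserves spans.

\vskip 5pt
\noindent{\bf Claim 3:} The minimal spans are exactly the sets of walls of single chambers.
\vskip 5pt

Consider the chain of chambers along the path in the tree between two walls. A hyperplane containing both walls contains this chain. By thickness, the chain can be extended to a hyperplane avoiding any given wall that is not a wall of one of its chambers. So the span is the set of walls of the chambers in the chain. Each chamber has at least two walls, and two chambers share at most one. Claim 3 follows.

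\vskip 5pt
We obtain an equivariant bijection of chambers that respects incidence with walls. Proposition \ref{glue} completes the proof of Theorem \ref{npc}. \qed

\subsection{Examples.}

\noindent{\bf P-manifolds of any depth.} There are chains $M_1\subset M_2\subset\dots\subset M_n$ of closed orientable hyperbolic manifolds, with $M_k$ of dimension $k$ and totally geodesic in $M_{k+1}$. For instance, take a deep principal congruence subgroup for the form $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$, and use the fixed sets of coordinate reflections, as in \cite{Mi}. Put $X^{(n)}=M_n$. Let $X^{(k)}$ be two copies of $X^{(k+1)}$ glued along the submanifold $M_k$ of their lowest stratum. Then $X^{(k)}$ is a thick hyperbolic P-manifold with strata in all dimensions from $k$ to $n$. It is not simple when $k\leq n-2$.

\vskip 5pt
The next three examples are pairs of homotopy equivalent thick P-manifolds. In each case local homology shows that the two spaces are not homeomorphic, even after multiplying by a circle.

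\vskip 5pt
\noindent{\bf Vertices.} Let $n\geq 2$. Wedge together three copies of $X^{(1)}$ at points of their lowest strata, either all at one point or in a chain at two different points. Both results are thick and hyperbolic. Their local homology is non-zero in degree one exactly at the wedge points, of which there are one and two respectively.

\vskip 5pt
\noindent{\bf $I$-bundles.} The complete graph on four vertices is homotopy equivalent to the graph with two vertices joined by four edges. Their products with a flat torus are simple, thick and non-positively curved. Along the branching locus, the local homology has rank two in one and rank three in the other.

\vskip 5pt
\noindent{\bf Non-simple, non-positively curved P-manifolds.} For every $n\geq 3$ we construct a non-rigid example with strata in dimensions $n-2$, $n-1$, $n$ only, none of which is an $I$-bundle. So Theorems \ref{main} and \ref{npc} have no common generalization of the obvious kind.

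Let $S$ be a closed, orientable, non-positively curved surface of genus $\geq 2$. Choose it to contain a flat cylinder $S^1\times[0,1]$ and a simple closed geodesic $\gamma$ disjoint from the cylinder. Let $R$ be a non-positively curved surface of genus one which agrees with the flat unit square near its boundary. To make $R$, cut two equal parallel slits in the square, reglue them crosswise, and smooth the two cone points of angle $4\pi$.

In $S\times[0,1]$, replace the block $S^1\times[0,1]^2$ by $S^1\times R$. The result $W$ is non-positively curved, with totally geodesic boundary $S\times\{0,1\}$. Its fundamental group contains $\mZ^2$, so the boundary subgroups have infinite index and $W$ is not an $I$-bundle. The curves $\gamma_0=\gamma\times\{0\}$ and $\gamma_1=\gamma\times\{1\}$ are homotopic in $W$.

Let $V$ be three copies of $W$ with their boundaries identified. Attach two further copies of $V$ to $V$, each along its own curve $\gamma_0$. To form $X$, attach both to $\gamma_0\subset V$. To form $X'$, attach one to $\gamma_0$ and the other to $\gamma_1$. The attaching maps are homotopic, so $X\simeq X'$. Now multiply both spaces by a flat torus $T^{n-3}$.

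The resulting P-manifolds are thick, paired and non-positively curved, and no stratum is an $I$-bundle. Near a point of a lowest stratum, each is the product of $\mR^{n-2}$ with the cone on a disconnected graph. So the local homology there is non-zero in degree $n-1$. At all other points it is concentrated in degree $n$. The union of the lowest strata is therefore a topological invariant. It is connected in $X\times T^{n-3}$, but has two components in $X'\times T^{n-3}$.

\end{document}
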